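\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Viscosity solutions without auxiliary equations]
{Viscosity solutions to complex Hessian quotient equations without auxiliary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng and Xu that a concave complex Hessian equation on a compact Hermitian manifold has a viscosity solution whenever it has a strict viscosity subsolution. The subsolution is smoothed by explicit formulas, and the stability estimate comes from one application of the area formula. No auxiliary Dirichlet problem or Monge-Amp\`ere equation is solved, and one hypothesis of the original theorem is removed.
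\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Cheng-Xu \cite{CX}. Let $(M,\omega_0)$ be a closed connected Hermitian manifold of complex dimension $n$, let $\chi$ be a smooth real $(1,1)$ form, and let $G\in C(M)$. The equation in question is
\begin{equation}\label{main}
f\big(\lambda[\chi+dd^c\varphi]\big)=e^{G+c},\qquad \lambda[\chi+dd^c\varphi]\in\Gamma .
\end{equation}
Here $c$ is a constant, $dd^c=\sqrt{-1}\partial\bar\partial$, and $\lambda[\alpha]$ lists the eigenvalues of a real $(1,1)$ form $\alpha$ relative to $\omega_0$ in increasing order. We abbreviate $F(\alpha)=f(\lambda[\alpha])$. The following two assumptions are in force throughout.

\begin{assum}\label{a1}
\begin{enumerate}
\item $\Gamma\subset\bR^n$ is an open symmetric convex cone, and
$\{\lambda:\min_i\lambda_i>0\}\subset\Gamma\subset\{\lambda:\sum_i\lambda_i>0\}$.
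\item On $\Gamma$, the function $f$ is smooth, symmetric, positive and concave, with $\partial f/\partial\lambda_i>0$ for all $i$. It tends to $0$ at every point of $\partial\Gamma$.
\item $f(R\lambda)\to+\infty$ as $R\to+\infty$, for each $\lambda\in\Gamma$.
\end{enumerate}
\end{assum}

\begin{assum}\label{a2}
The eigenvalues $\lambda[\chi]$ lie in $\Gamma$ everywhere on $M$.
\end{assum}

The main examples are the Hessian quotients $f=(\sigma_k/\sigma_l)^{1/(k-l)}$, $1\le l<k\le n$. They stay bounded when a single eigenvalue tends to infinity, and this obstructs solvability. The obstruction is described by
\begin{equation*}
\begin{split}
\Gamma_\infty&=\{\lambda\in\bR^n:\lambda+Re_i\in\Gamma\text{ for all $i$ and all large $R$}\},\\
f_\infty(\lambda)&=\lim_{R\to+\infty}\ \min_{1\le i\le n}f(\lambda+Re_i),\qquad\lambda\in\Gamma_\infty,
\end{split}
\end{equation*}
where $e_1,\dots,e_n$ is the standard basis of $\bR^n$.

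For smooth data, Sz\'ekelyhidi \cite{S} proved a priori estimates for (\ref{main}) in the presence of a smooth subsolution. Guo-Song \cite{GS} turned them into an existence theorem by identifying the constant as
\begin{equation}\label{c}
e^c=\inf_{u\in\cE}\max_M e^{-G}F(\chi+dd^cu),
\end{equation}
where $\cE=\{u\in C^\infty(M):\lambda[\chi+dd^cu]\in\Gamma\}$. This formula defines a real number $c$ for every continuous $G$: we have $0\in\cE$, and $F(\chi+dd^cu)\ge F(\chi)$ at a minimum point of any $u\in\cE$. For continuous data one has:

\begin{thm}\label{tmain}
Let Assumptions \ref{a1} and \ref{a2} hold, let $G\in C(M)$, and let $c$ be given by (\ref{c}). Suppose that some $\underline u\in C(M)$ and $\delta_0>0$ satisfy
\begin{equation*}
f_\infty\big(\lambda[\chi+dd^c\underline u]\big)\ge e^{G+c}+\delta_0,\qquad
\lambda[\chi+dd^c\underline u]\in\Gamma_\infty
\end{equation*}
in the viscosity sense. Then (\ref{main}) has a viscosity solution $\varphi\in C(M)$.
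\end{thm}

This is \cite[Theorem 1.2]{CX}, except that there $f_\infty$, when finite, is also required to tend to $0$ at $\partial\Gamma_\infty$. We do not need that hypothesis.

The proof in \cite{CX} smooths $\underline u$, solves nearby equations with smooth data, and shows by a stability estimate that a subsequence of the solutions converges uniformly. The first and last steps carry the difficulty. For the first, the operator $f_\infty$ is itself regularized, Dirichlet problems for the new operator are solved on small balls, and the solutions are patched by the Richberg technique of \cite{HLP}. For the last, auxiliary Monge-Amp\`ere equations in the manner of Guo-Phong-Tong \cite{GPT} give a Moser-Trudinger inequality, which feeds a De Giorgi iteration.

Recently Guo-Song \cite{GS2} found a shorter proof of stability, with linear dependence on the $L^1$ distance, when the subsolution belongs to $\cE$. It relies on solving a Monge-Amp\`ere equation on $M$, with uniform bounds for both the potential and the normalizing constant. Mc Gowan \cite{McG} uses a similar argument under a determinant condition that excludes Hessian quotients. As for regularization, Xu \cite{X} gives a quantitative smoothing that preserves the cone $\Gamma$, by solving a penalized fully nonlinear equation.

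We keep the outline of \cite{CX} and replace both difficult steps by direct arguments.

To smooth $\underline u$, we take its Euclidean sup-convolution with parameter $\eps$ in a chart. On every ball of radius $\eps$, this function satisfies the subsolution inequality \emph{with the coefficients frozen at the center}, up to a small error. The frozen inequality is convex and translation invariant, so it survives mollification at scale $\eps$. A single formula then glues the charts. The operator $f_\infty$ is never differentiated, and its boundary values play no role.

For stability, let $v$ be the smooth subsolution and let $\varphi,\psi$ be two approximate solutions. As observed in \cite{CX}, concavity bounds the complex Hessian of
\begin{equation*}
w=\delta^{-1}\big(\varphi-(1-\delta)\psi-\delta v\big)
\end{equation*}
from above wherever it is almost nonnegative. This property is all that is used in the contact set proof of the $C^0$ estimate by B\l ocki \cite{B} and Sz\'ekelyhidi \cite[Proposition 10]{S}. Applied to $w$ instead of a solution, their argument gives the stability estimate at once.

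The only result about nonlinear equations that we quote is Sz\'ekelyhidi's estimate for smooth data, on which \cite{CX} also rests.

The paper is arranged as follows. Section 2 contains the definitions and two elementary lemmas. In Section 3 we smooth the subsolution. In Section 4 we prove Theorem \ref{tmain} and the stability estimate. Section 5 shows that the uniqueness theorem of \cite{CX} also follows from Section 3 in a few lines.

\section{Preliminaries}

\subsection{Definitions and notation}

A function $P$ \emph{touches $u$ from above} at $x$ if $P(x)=u(x)$ and $P\ge u$ near $x$. Touching from below is defined by the reverse inequality. The symbol $(g,\Lambda)$ stands for either of the pairs $(f,\Gamma)$ and $(f_\infty,\Gamma_\infty)$.

\begin{defn}
Let $u,H\in C(M)$.
\begin{enumerate}
\item The inequality $g(\lambda[\chi+dd^cu])\ge H$ holds in the viscosity sense if, whenever a $C^2$ function $P$ touches $u$ from above at a point, we have $\lambda[\chi+dd^cP]\in\Lambda$ and $g(\lambda[\chi+dd^cP])\ge H$ at that point.
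\item The inequality $F(\chi+dd^cu)\le H$ holds in the viscosity sense if, whenever a $C^2$ function $P$ touches $u$ from below at a point where $\lambda[\chi+dd^cP]\in\Gamma$, we have $F(\chi+dd^cP)\le H$ at that point.
\end{enumerate}
A viscosity solution of $F(\chi+dd^cu)=H$ is a function satisfying both (1), with $(g,\Lambda)=(f,\Gamma)$, and (2).
\end{defn}

Write $B_r=\{z\in\bC^n:|z|<r\}$. We fix finitely many holomorphic charts, each with image containing $\bar B_3$, such that the preimages $\Omega_1,\dots,\Omega_N$ of $B_1$ cover $M$. Within a chart, forms at different points are identified through their coefficients. Traces of forms and $L^1$ norms refer to $\omega_0$, and $\Delta u=\tr dd^cu$.

\subsection{Two properties of $f$ and $f_\infty$}

The function $\min_if(\lambda+Re_i)$ is positive, symmetric, concave and nondecreasing in each variable, on an open symmetric convex set. The function and the set both increase with $R$. Hence $\Gamma_\infty$ is an open symmetric convex cone containing $\Gamma$, and $f_\infty:\Gamma_\infty\to(0,+\infty]$ is symmetric, concave and nondecreasing in each variable. Any segment in $\Gamma_\infty$ can be prolonged, so by concavity $f_\infty$ is either finite everywhere or infinite everywhere.

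The first lemma is the standard passage from eigenvalues to forms.

\begin{lem}\label{lconvex}
Suppose $g$ is finite, and fix $x\in M$. The forms $\alpha$ at $x$ with $\lambda[\alpha]\in\Lambda$ make up a convex set, on which $g(\lambda[\alpha])$ is concave. If $\alpha$ is in this set and $\alpha'\ge\alpha$, then so is $\alpha'$, and $g(\lambda[\alpha'])\ge g(\lambda[\alpha])$.
\end{lem}

\begin{proof}
By Ky Fan's inequalities, $\lambda[(1-t)\alpha+t\alpha']$ is a convex combination of permutations of $(1-t)\lambda[\alpha]+t\lambda[\alpha']$ for $0\le t\le1$. This gives convexity and concavity. By Weyl's inequalities, $\alpha'\ge\alpha$ implies $\lambda_i[\alpha']\ge\lambda_i[\alpha]$ for all $i$. This gives the last claim, because an open convex cone is preserved by adding elements of its closure. For both sets of inequalities see \cite[Chapters II and III]{Bh}.
\end{proof}

The second lemma is the form in which the subsolution will be used. Versions of it appear in \cite{S,GS,CX}.

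\begin{lem}\label{llarge}
Let $h\in C(M)$, and let $\alpha$ be a smooth real $(1,1)$ form with $\lambda[\alpha]\in\Gamma_\infty$ and $f_\infty(\lambda[\alpha])>h$ on $M$. There are $\eta,K>0$ such that, at any point of $M$, any form $\beta$ with $\beta\ge-\eta\omega_0$ and $\tr\beta\ge K$ satisfies
\begin{equation*}
\lambda[\alpha+\beta]\in\Gamma,\qquad F(\alpha+\beta)>h+2\eta .
\end{equation*}
\end{lem}

\begin{proof}
For $k\ge1$, consider the set of points of $M$ where, for every $i$,
\begin{equation*}
\lambda[\alpha-\tfrac1k\omega_0]+ke_i\in\Gamma,\qquad
f\big(\lambda[\alpha-\tfrac1k\omega_0]+ke_i\big)>h+\tfrac2k .
\end{equation*}
These sets are open and increase with $k$. They cover $M$ by the definition of $f_\infty$ and the continuity of $f$, so one of them equals $M$. For this $k$, put $\eta=1/k$ and $K=nk$. The entries of $\lambda[\alpha+\beta]-\lambda[\alpha-\eta\omega_0]$ are nonnegative by Weyl's inequalities, and their sum is $\tr\beta+n\eta\ge nk$. Thus one of them is at least $k$, and the monotonicity of $f$ finishes the proof.
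\end{proof}

\section{Regularization of subsolutions}

In this section $g$ is finite, and $u,H\in C(M)$ satisfy $g(\lambda[\chi+dd^cu])\ge H$ in the viscosity sense. Our aim is the following.

\begin{thm}\label{tsmooth}
For every $\eps>0$ there is $v\in C^\infty(M)$ such that
\begin{equation*}
|v-u|\le\eps,\qquad\lambda[\chi+dd^cv]\in\Lambda,\qquad g\big(\lambda[\chi+dd^cv]\big)\ge H-\eps .
\end{equation*}
\end{thm}

To keep track of errors, for $\eta\ge0$ let $S_\eta(x)$ be the set of real $(1,1)$ forms $\beta$ at $x$ such that
\begin{equation*}
\lambda[\chi+\eta\omega_0+\beta]\in\Lambda,\qquad
g\big(\lambda[\chi+\eta\omega_0+\beta]\big)\ge H-\eta\qquad\text{at }x.
\end{equation*}
By Lemma \ref{lconvex}, $S_\eta(x)$ is convex, and for $\eta'\ge0$,
\begin{equation}\label{shift}
\beta\in S_\eta(x),\quad\beta'\ge\beta-\eta'\omega_0
\quad\Longrightarrow\quad\beta'\in S_{\eta+\eta'}(x).
\end{equation}

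The proof has two ingredients. The first is a local version of the theorem.

\begin{lem}\label{llocal}
For all $\eta,\tau>0$ and $1\le l\le N$, there is $v_l\in C^\infty(\Omega_l)$ such that $|v_l-u|\le\tau$ on $\Omega_l$ and $dd^cv_l(z)\in S_\eta(z)$ for every $z\in\Omega_l$.
\end{lem}

The second is the gluing device of Demailly \cite{D}. Fix smooth functions $\theta_l\ge0$, compactly supported in $\Omega_l$, with $\sum_l\theta_l^2=1$.

\begin{lem}\label{lglue}
Let $\tau>0$, and let $v_l\in C^\infty(\Omega_l)$ satisfy $|v_l-u|\le\tau$. Then
\begin{equation*}
w=\tau\log\sum_l\theta_l^2e^{v_l/\tau}
\end{equation*}
is smooth on $M$, and $|w-u|\le\tau$. At each $x\in M$ there are weights $p_l>0$ with sum $1$, indexed by those $l$ for which $\theta_l(x)>0$, such that
\begin{equation*}
dd^cw\ge\sum_lp_l\,dd^cv_l-C_0\tau\omega_0\qquad\text{at }x.
\end{equation*}
The constant $C_0$ depends only on $\omega_0$ and the $\theta_l$.
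\end{lem}

We deduce the theorem first, and prove the lemmas in the next two subsections.

\begin{proof}[Proof of Theorem \ref{tsmooth}]
Let $0<s<1$. By Assumption \ref{a2}, there is $\eta\in(0,s]$ with $\lambda[\chi-\frac{2\eta}{s}\omega_0]\in\Gamma\subset\Lambda$ on $M$. Take $\tau\in(0,s]$ with $C_0\tau\le\eta$, and glue the functions of Lemma \ref{llocal} by Lemma \ref{lglue}. By the convexity of $S_\eta(x)$ and (\ref{shift}), the resulting function $w$ has $dd^cw(x)\in S_{2\eta}(x)$ for all $x$. Put $v=(1-s)w$. Then
\begin{equation*}
\chi+dd^cv\ge(1-s)\big(\chi+2\eta\omega_0+dd^cw\big)+s\big(\chi-\tfrac{2\eta}{s}\omega_0\big).
\end{equation*}
Lemma \ref{lconvex} and $g>0$ give $\lambda[\chi+dd^cv]\in\Lambda$ and
\begin{equation*}
g\big(\lambda[\chi+dd^cv]\big)\ge(1-s)(H-2\eta)\ge H-s\big(\|H\|_{L^\infty}+2\big).
\end{equation*}
Also $|v-u|\le s(1+\|u\|_{L^\infty})$. It remains to take $s$ small.
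\end{proof}

\subsection{Smoothing in a chart}

The use of sup-convolutions for viscosity subsolutions goes back to Jensen-Lions-Souganidis \cite{JLS}, and following them by a mollification is classical for convex inequalities. Test functions are transported by a complex linear isometry in \cite[Section 2]{CX2}. Here the isometry is chosen to match the metric at the center of the mollifier, rather than at the point of contact.

\begin{proof}[Proof of Lemma \ref{llocal}]
We work in the chart, so that $\Omega_l=B_1$. For small $\eps>0$ define
\begin{equation*}
U(x)=\max_{y\in\bar B_3}\Big(u(y)-\frac{|x-y|^2}{\eps}\Big),\qquad x\in B_2 .
\end{equation*}
We write $o(1)$ for quantities that tend to $0$ with $\eps$, uniformly in all the points involved. If $y$ realizes the maximum for $x$, then $|x-y|^2/\eps\le u(y)-u(x)\le\osc_Mu$. So $|x-y|=o(1)$, and in particular $y\in B_3$. Uniform continuity now gives $u(y)-u(x)=o(1)$, whence
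\begin{equation}\label{close}
\frac{|x-y|^2}{\eps}=o(1),\qquad U-u=o(1).
\end{equation}

The function $U+|x|^2/\eps$ is a supremum of affine functions, so it is convex. By Alexandrov's theorem \cite[Sections 6.3 and 6.4]{EG}, $U$ has a second order Taylor expansion at almost every point. Moreover its pointwise Hessian is locally integrable, and its distributional Hessian is the pointwise one plus a positive semidefinite measure. Below, $dd^cU(x)$ is the pointwise complex Hessian.

\smallskip
\noindent\emph{Claim.} For all small $\eps$ the following holds. If $z\in B_1$, $|x-z|\le\eps$, and $U$ has a second order expansion at $x$, then $dd^cU(x)\in S_{\eta/2}(z)$.
\smallskip

Let $y$ realize the maximum for $x$. By (\ref{close}), $|y-z|^2/\eps=o(1)$. Write the norm of $\omega_0$ at a point $p$ as $\xi\mapsto|A(p)\xi|$, where $A(p)$ is a positive Hermitian matrix depending smoothly on $p$. The complex linear map $T=A(z)^{-1}A(y)$ satisfies $|T-I|\le C|y-z|$, and so
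\begin{equation}\label{T}
T^*\omega_0(z)=\omega_0(y),\qquad\frac{|T-I|^2}{\eps}=o(1).
\end{equation}
Let $P$ be the second order Taylor polynomial of $U$ at $x$ plus $\eps|\cdot-x|^2$. It touches $U$ from above at $x$. For small $\xi\in\bC^n$ set
\begin{equation*}
Q(y+\xi)=P(x+T\xi)+\frac{|(x+T\xi)-(y+\xi)|^2}{\eps}.
\end{equation*}
Then $Q(y)=u(y)$. Since $P\ge U$ near $x$, the definition of $U(x+T\xi)$ shows that $Q(y+\xi)\ge u(y+\xi)$. Thus $Q$ touches $u$ from above at $y$, and by hypothesis $dd^cQ(y)\in S_0(y)$.

As $T$ is complex linear, (\ref{T}) gives
\begin{equation*}
dd^cQ(y)=T^*\big(dd^cP(x)\big)+\frac1\eps\,dd^c|(T-I)\xi|^2=T^*\big(dd^cU(x)\big)+o(1).
\end{equation*}
The error does not depend on the size of $dd^cU(x)$. We also have $\chi(y)=T^*\chi(z)+o(1)$ and $H(y)=H(z)+o(1)$. So for small $\eps$ we get $H(y)\ge H(z)-\frac\eta2$ and
\begin{equation*}
\chi(y)+dd^cQ(y)\le T^*\Big(\chi(z)+\frac\eta2\omega_0(z)+dd^cU(x)\Big).
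\end{equation*}
The eigenvalues of a form $T^*\alpha$ relative to $\omega_0(y)$ are those of $\alpha$ relative to $\omega_0(z)$. The Claim therefore follows from the monotonicity in Lemma \ref{lconvex}.

Now let $\rho_\eps\ge0$ be a smooth function of integral $1$ supported in $B_\eps$, and put $v_l=U*\rho_\eps$ on $B_1$. By (\ref{close}), $|v_l-u|\le\tau$ for small $\eps$. For $z\in B_1$,
\begin{equation*}
dd^cv_l(z)\ge\int dd^cU(x)\,\rho_\eps(z-x)\,dx .
\end{equation*}
By the Claim, the integral lies in the closure of the convex set $S_{\eta/2}(z)$. Hence $dd^cv_l(z)\in S_\eta(z)$ by (\ref{shift}).
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Lemma \ref{lglue}]
Smoothness and $|w-u|\le\tau$ follow from $\sum_l\theta_l^2=1$. Fix $x$, keep only the indices with $\theta_l(x)>0$, and let $p_l$ be the value of $\theta_l^2e^{(v_l-w)/\tau}$ at $x$. Then $\sum_lp_l=1$ and $p_l\le e^2\theta_l(x)^2$. By the concavity of the logarithm,
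\begin{equation*}
w\ge\sum_lp_l\Big(v_l+\tau\log\frac{\theta_l^2}{p_l}\Big)
\end{equation*}
near $x$, with equality at $x$. Therefore, at $x$,
\begin{equation*}
dd^cw\ge\sum_lp_l\,dd^cv_l+2\tau\sum_l\frac{p_l}{\theta_l^2}
\big(\theta_l\,dd^c\theta_l-\sqrt{-1}\,\partial\theta_l\wedge\bar\partial\theta_l\big).
\end{equation*}
The last term is at least $-C_0\tau\omega_0$, because $0<p_l/\theta_l^2\le e^2$.
\end{proof}

\section{Stability estimate and existence}

\subsection{Existence}

Assume the hypotheses of Theorem \ref{tmain}, and put $h=e^{G+c}$. We fix $v\in C^\infty(M)$ with
\begin{equation}\label{sub}
\lambda[\chi+dd^cv]\in\Gamma_\infty,\qquad
f_\infty\big(\lambda[\chi+dd^cv]\big)\ge h+\tfrac12\delta_0 .
\end{equation}
If $f_\infty$ is finite, $v$ comes from Theorem \ref{tsmooth} applied to $\underline u$. Otherwise $v=0$ will do.

The first step is to produce approximate solutions.

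\begin{lem}\label{lapprox}
There are $\varphi_j\in\cE$ with $\sup_M\varphi_j=0$ such that $F(\chi+dd^c\varphi_j)\to h$ uniformly.
\end{lem}

For this we quote the a priori estimate for smooth data.

\begin{thm}[Sz\'ekelyhidi {\cite[Theorem 2 and Remark 8]{S}}]\label{tS}
Let $v\in C^\infty(M)$ satisfy $\lambda[\chi+dd^cv]\in\Gamma_\infty$. Let $\tilde h$ range over a compact subset of $C^\infty(M)$ whose elements satisfy $0<\tilde h<f_\infty(\lambda[\chi+dd^cv])$. Then the solutions $u\in\cE$ of $F(\chi+dd^cu)=\tilde h$, $\sup_Mu=0$, are uniformly bounded in $C^{2,\gamma}(M)$ for some $\gamma\in(0,1)$.
\end{thm}

In the language of \cite{S}, the hypothesis makes $v$ a $\mathcal C$-subsolution. The estimate depends on $\tilde h$ through its $C^2$ norm, its positive lower bound and the margin in the subsolution condition, all of which are uniform on a compact family.

Lemma \ref{lapprox} follows by the continuity argument of Guo-Song \cite{GS}. We include it because their theorem is stated for subsolutions in $\cE$, and $v$ need not lie in $\cE$.

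\begin{proof}[Proof of Lemma \ref{lapprox}]
Let $\eps>0$ be so small that $e^\eps h<h+\frac12\delta_0$. By (\ref{c}), there is $u_0\in\cE$ with $G_0:=\log F(\chi+dd^cu_0)<\log h+\eps$. Choose a smooth $G_1$ with
\begin{equation*}
\max(G_0,\log h)\le G_1\le\log h+\eps .
\end{equation*}
For $0\le t\le1$ put $G_t=(1-t)G_0+tG_1$, and consider
\begin{equation}\label{path}
\log F(\chi+dd^cu_t)=G_t+b_t,\qquad u_t\in\cE,\quad b_t\in\bR .
\end{equation}
At $t=0$ this is solved by $(u_0,0)$.

The set of $t$ for which (\ref{path}) is solvable is open. Indeed, the linearization $L:C^{2,\gamma}\to C^{0,\gamma}$ of the left side is elliptic, of index $0$, and has no zeroth order term. By the maximum principle, its kernel consists of the constants and its image contains no nonzero constant. So $(\phi,b)\mapsto L\phi-b$ is onto, and the implicit function theorem and elliptic regularity apply.

The set is also closed. At a maximum point of $u_t-u_0$ we have $G_t+b_t\le G_0$, so $b_t\le0$. By (\ref{c}), $G_t+b_t\ge\log h$ at some point, so $b_t\ge-\eps$. The functions $e^{G_t+b}$ with $0\le t\le1$ and $-\eps\le b\le0$ form a compact family and are at most $e^\eps h$. By (\ref{sub}) and Theorem \ref{tS}, $u_t-\sup_Mu_t$ is bounded in $C^{2,\gamma}$. Since $f$ vanishes on $\partial\Gamma$, the eigenvalues stay in a compact subset of $\Gamma$, and Schauder estimates bound all higher derivatives.

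Hence (\ref{path}) is solvable at $t=1$, and $|G_1+b_1-\log h|\le\eps$. Take $\varphi_j=u_1-\sup_Mu_1$ along a sequence $\eps\to0$.
\end{proof}

Both the uniform bound and the uniform convergence of the $\varphi_j$ will come from the next estimate, which is proved in Section \ref{sstab}.

\begin{thm}\label{tstab}
There are $\eta,C>0$, depending only on $(M,\omega_0)$, $\chi$, $f$, $h$ and $v$, with the following property. Let $0<\delta\le1$, and let $\varphi,\psi\in\cE$ satisfy
\begin{equation*}
F(\chi+dd^c\varphi)\le h+\delta\eta,\qquad F(\chi+dd^c\psi)\ge h-\delta\eta .
\end{equation*}
Then $W=\varphi-(1-\delta)\psi-\delta v$ satisfies
\begin{equation*}
-\min_MW\le C\big(\delta+\|W\|_{L^1}\big).
\end{equation*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{tmain}]
Take $\varphi_j$ from Lemma \ref{lapprox}. Below, $C$ is independent of $j$, $k$ and $\delta$.

\emph{Compactness in $L^1$.} Since $\sum_i\lambda_i>0$ on $\Gamma$, we have $\Delta\varphi_j\ge-C$. Together with $\sup_M\varphi_j=0$, this implies $\|\varphi_j\|_{L^1}\le C$, by Green's formula for a Gauduchon metric conformal to $\omega_0$ (see \cite[proof of Proposition 10]{S}). Theorem \ref{tstab} with $\delta=1$ and $\varphi=\psi=\varphi_j$ then gives $\|\varphi_j\|_{L^\infty}\le C$ for large $j$. The functions $q_j=\varphi_j-\min_M\varphi_j$ are thus nonnegative and uniformly bounded, so
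\begin{equation*}
2|\partial\varphi_j|^2=\Delta(q_j^2)-2q_j\Delta q_j\le\Delta(q_j^2)+C .
\end{equation*}
Moreover $\int_M\Delta(q_j^2)\,\omega_0^n=n\int_Mq_j^2\,dd^c\omega_0^{n-1}\le C$. Hence $\varphi_j$ is bounded in $W^{1,2}$. By Rellich's theorem we may assume that it converges in $L^1$.

\emph{Uniform convergence.} Fix $0<\delta\le1$. For all large $j$ and $k$, Theorem \ref{tstab} applies to $\varphi=\varphi_j$ and $\psi=\varphi_k$. Here $W$ differs from $\varphi_j-\varphi_k$ by $\delta(\varphi_k-v)$, whose absolute value is at most $C\delta$. Therefore
\begin{equation*}
\max_M(\varphi_k-\varphi_j)\le C\big(\delta+\|\varphi_j-\varphi_k\|_{L^1}\big).
\end{equation*}
Since $\delta$ is arbitrary and $j,k$ can be exchanged, the sequence is uniformly Cauchy. Call its limit $\varphi$.

\emph{The limit is a solution.} Let $P$ touch $\varphi$ from above at $x_0$. Adding $|z-x_0|^4$ in a chart, we may assume that the contact is strict. Then $\varphi_j-P$ has local maxima at points $x_j\to x_0$. At $x_j$ we have $\lambda[\chi+dd^cP]\in\Gamma$ and $F(\chi+dd^cP)\ge F(\chi+dd^c\varphi_j)$. The right side tends to $h(x_0)>0$, while $f$ vanishes on $\partial\Gamma$. Hence $\lambda[\chi+dd^cP]\in\Gamma$ and $F(\chi+dd^cP)\ge h$ at $x_0$.

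Next let $P$ touch $\varphi$ from below at $x_0$, with $\lambda[\chi+dd^cP](x_0)\in\Gamma$. After subtracting $|z-x_0|^4$ from $P$, the function $\varphi_j-P$ has local minima at points $x_j\to x_0$. For large $j$ we have $\lambda[\chi+dd^cP]\in\Gamma$ at $x_j$, and $F(\chi+dd^cP)\le F(\chi+dd^c\varphi_j)$ there. In the limit, $F(\chi+dd^cP)\le h$ at $x_0$.
\end{proof}

\subsection{Stability}\label{sstab}

\begin{proof}[Proof of Theorem \ref{tstab}]
Let $\eta,K$ be given by Lemma \ref{llarge} for $\alpha=\chi+dd^cv$, and put $w=W/\delta$. At every point of $M$,
\begin{equation}\label{key}
dd^cw\ge-\eta\omega_0\quad\Longrightarrow\quad\Delta w<K .
\end{equation}
To see this, write $\chi+dd^c\varphi=(1-\delta)(\chi+dd^c\psi)+\delta(\alpha+dd^cw)$. At a point where (\ref{key}) fails, Lemma \ref{llarge} and concavity give
\begin{equation*}
F(\chi+dd^c\varphi)>(1-\delta)(h-\delta\eta)+\delta(h+2\eta)\ge h+\delta\eta,
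\end{equation*}
contrary to the hypothesis.

From here on only (\ref{key}) is used, and we follow \cite{B} and \cite[Proposition 10]{S}. Fix $a>0$ such that $a\,dd^c|z|^2\le\eta\omega_0$ on $B_2$ in each of our charts. The minimum $m$ of $w$ is attained at a point $z_0\in B_1$ of some chart. In that chart put
\begin{equation*}
\begin{gathered}
B=\{|z-z_0|<1\},\qquad\tilde w=w+a|z-z_0|^2,\\
E=\{z\in B:D^2\tilde w(z)\ge0,\ w(z)\le m+a\},
\end{gathered}
\end{equation*}
where $D^2$ is the real Hessian.

Let $p\in\bR^{2n}$ with $|p|<a$. The function $\tilde w-p\cdot(z-z_0)$ equals $m$ at $z_0$ and exceeds $m$ on $\partial B$. Its minimum over $\bar B$ is therefore at most $m$ and is attained in $B$. At a minimum point we have $\nabla\tilde w=p$, $D^2\tilde w\ge0$ and $w\le\tilde w\le m+a$. So $\nabla\tilde w(E)$ contains $B_a$.

On $E$ we have $dd^c\tilde w\ge0$, hence $dd^cw\ge-\eta\omega_0$, and (\ref{key}) gives $0\le dd^c\tilde w\le(K+n\eta)\omega_0$. This bounds the Euclidean Laplacian of $\tilde w$, which is the trace of the nonnegative matrix $D^2\tilde w$. Thus $\det D^2\tilde w\le C$ on $E$. By the area formula,
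\begin{equation*}
|B_a|\le\int_E\det D^2\tilde w\le C|E| ,
\end{equation*}
so the Lebesgue measure $|E|$ has a uniform positive lower bound. Finally, $-m\le a+|w|$ on $E$. Averaging over $E$ gives $-m\le a+C\|w\|_{L^1}$, and we multiply by $\delta$.
\end{proof}

\section{Uniqueness of viscosity solutions}

Theorem \ref{tsmooth} turns a viscosity subsolution into a test function. This gives a comparison principle directly.

\begin{lem}\label{lcomp}
Let $u_1,u_2,H_1,H_2\in C(M)$ satisfy $F(\chi+dd^cu_1)\ge H_1$ and $F(\chi+dd^cu_2)\le H_2$ in the viscosity sense. Then $H_1\le H_2$ at some maximum point of $u_1-u_2$.
\end{lem}

\begin{proof}
Apply Theorem \ref{tsmooth} to $u_1$, with $(g,\Lambda)=(f,\Gamma)$, to obtain $v_\eps\in\cE$. Let $x_\eps$ be a maximum point of $v_\eps-u_2$. Up to an additive constant, $v_\eps$ touches $u_2$ from below at $x_\eps$. Hence $H_1-\eps\le F(\chi+dd^cv_\eps)\le H_2$ at $x_\eps$. Any limit point of $x_\eps$ as $\eps\to0$ has the required properties.
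\end{proof}

We recover \cite[Theorem 1.3]{CX}, whose original proof follows \cite{CX1}.

\begin{cor}
\begin{enumerate}
\item If $G\in C(M\times\bR)$ is strictly increasing in its second variable, then $F(\chi+dd^c\varphi)=e^{G(x,\varphi)}$ has at most one viscosity solution.
\item If $G\in C(M)$, then (\ref{main}) has a viscosity solution for at most one $c\in\bR$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lcomp} to two solutions $u_1,u_2$, with $H_i(x)=e^{G(x,u_i(x))}$. It gives $u_1\le u_2$ at a maximum point of $u_1-u_2$, hence everywhere. For (2), apply it with $H_i=e^{G+c_i}$ to get $c_1\le c_2$. In both cases the two solutions can be exchanged.
\end{proof}

\end{document}
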